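# Schur averages over the Ginibre ensembles by elementary calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Rains evaluated the average of a Schur polynomial of $AX$, where $A$ is fixed and $X$ is a real, complex or quaternion Ginibre matrix. Their proof rests on the theory of zonal spherical functions and on the Kadell–Kaneko extension of the Selberg integral. We prove all three formulas directly from the definition of Jack polynomials. A computation with $2\times2$ matrices and a degree count give the dependence on $A$. One Gaussian integration by parts then gives the constant. The same argument proves the version for arbitrary bi-invariant laws.

## 1. Introduction

### The theorem

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Correspondingly let $\beta=1,2,4$ and $n=N,N,2N$, and put $\alpha=2/\beta$. We regard $M_N(\mathbb F)$ as a subset of $M_n(\mathbb C)$, replacing a quaternion $z+w\mathbf j$ by the block $\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$. Let $K=\{U\in M_N(\mathbb F):UU^*=I\}$.

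A random matrix $X\in M_N(\mathbb F)$ is *bi-invariant* if $UXV$ has the law of $X$ for all $U,V\in K$. It is *Ginibre* if its $\beta N^2$ real coordinates are independent centred Gaussians of variance $1/\beta$. Ginibre matrices are bi-invariant.

For a partition $\mu$ with at most $n$ parts, $s_\mu(Y)$ is the Schur polynomial of the $n$ eigenvalues of $Y$. The functions to be averaged are

$$
\chi(Y)=s_\mu(Y)\quad(\mathbb F=\mathbb R,\mathbb H),\qquad
\chi(Y)=s_\mu(Y)\overline{s_\lambda(Y)}\quad(\mathbb F=\mathbb C).
$$

For a partition $\kappa$ with at most $N$ parts, we say that $\chi$ **has type $\kappa$**, and write $\chi=\chi_\kappa$, if

- $\mu=2\kappa:=(2\kappa_1,2\kappa_2,\dots)$, when $\mathbb F=\mathbb R$;
- $\mu=\lambda=\kappa$, when $\mathbb F=\mathbb C$;
- $\mu=\kappa^2:=(\kappa_1,\kappa_1,\kappa_2,\kappa_2,\dots)$, when $\mathbb F=\mathbb H$.

Let $P_\kappa=P_\kappa^{(\alpha)}$ be the Jack polynomial in $N$ variables, defined in Section 2. Put $\Omega_\kappa=P_\kappa/P_\kappa(1^N)$; the proof will show that the denominator is nonzero. For a symmetric polynomial $g$ in $N$ variables, $g(AA^*)$ denotes its value at the $N$ squared singular values of $A\in M_N(\mathbb F)$.

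**Theorem 1** (Forrester–Rains [FR, Corollary 1]). *Let $X$ be Ginibre and $A\in M_N(\mathbb F)$. If $\chi$ has no type, then $\mathbb E\,\chi(AX)=0$. Otherwise*

$$
\mathbb E\,\chi_\kappa(AX)=\Omega_\kappa(AA^*)\prod_{i=1}^N\prod_{j=1}^{\kappa_i}\bigl(N-i+1+\alpha(j-1)\bigr).
$$

In the notation of [FR], $\Omega_\kappa=C^{(\alpha)}_\kappa/C^{(\alpha)}_\kappa(1^N)$ and the product is $\alpha^{|\kappa|}[N/\alpha]^{(\alpha)}_\kappa$. The quaternion constant printed there corresponds, as here, to the weight $e^{-\operatorname{tr}XX^*}$ with the full $2N\times2N$ trace. Using half of that trace rescales $X$ by $\sqrt2$ and multiplies the average by $2^{|\kappa|}$.

**Theorem 2** ([FR, Proposition 2]). *Let $X$ be bi-invariant, with $\chi(AX)$ integrable for every $A\in M_N(\mathbb F)$. If $\chi$ has no type, then $\mathbb E\,\chi(AX)=0$. Otherwise*

$$
\mathbb E\,\chi_\kappa(AX)=\Omega_\kappa(AA^*)\;\mathbb E\,\Omega_\kappa(XX^*).
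$$

### Previous proofs

Sommers and Khoruzhenko [SK] proved the real case of Theorem 1 with $A=I$. They used the joint eigenvalue density and evaluated a Pfaffian. The related averages for $AXBX^*$ were studied by Takemura [Ta] and by Hanlon, Stanley and Stembridge [HSS]. According to [FR], a form of Theorem 1 also appears in an unpublished manuscript of Rains.

The simplest proof of the full theorem that I know is the one in [FR]. It is a short deduction from three substantial inputs:

1. The evaluation of $\int_K\chi(AU)\,dU$, from the theory of Gelfand pairs and their spherical functions [J1], [Ma, Ch. VII]. This already contains both the vanishing statement and the appearance of Jack polynomials.
2. The product formula for $\int_K\Omega_\kappa(AUBU^*)\,dU$.
3. The singular value density of $X$, together with the Laguerre limit of the Kadell–Kaneko integral [Kad, Kan].

Later work [SS1, SS2, Fo] quotes the result or follows the same route. In the complex case alone, Schur orthogonality on $U(N)$ supplies the first two inputs quickly. The real and quaternion cases carry most of the difficulty.

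### What is new

The theorems are known, and the contribution is the proof. It treats the three fields together and uses none of the three inputs above. It needs no representation theory, eigenvalue density, Pfaffian or Wick expansion, and Theorem 1 needs no Haar measure. Besides calculus and linear algebra, including the singular value decomposition over $\mathbb F$, it uses only the basic facts about symmetric polynomials recalled in Section 2. The integral identities that [FR] imports come out as consequences, in the cases needed there.

There are two observations.

- The function $A\mapsto\mathbb E\,\chi(AX)$ directly satisfies the two conditions that define a Jack polynomial. These conditions force it to vanish unless $\chi$ has a type.
- Because of this vanishing, the simplest integration by parts identity has just one term on each side.

The tools have precedents. The eigenfunction description of zonal polynomials is due to James [J2]. Commuting the operator with an average is how the product formula is proved in [Mu, §7.2]. Our operator $D$ is essentially the quadratic Casimir operator, and Lemma 4 is an elementary form of the highest weight property. The identity of Section 4 is the analogue of the lowest Virasoro constraint. Mironov, Mishnyakov, Morozov and Rashkov [MMMR] wrote that constraint in the Schur basis for Gaussian Hermitian matrices. There it has many terms and is solved together with a second identity.

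## 2. Definitions

Write $\eta\le\kappa$ for the dominance order: $|\eta|=|\kappa|$ and $\eta_1+\dots+\eta_k\le\kappa_1+\dots+\kappa_k$ for all $k$. Let $m_\kappa$ be the monomial symmetric polynomial. In any number of variables put

$$
T_{ij}=\frac{x_ix_j}{x_i-x_j}(\partial_i-\partial_j),\qquad
L_\beta=\sum_i x_i^2\partial_i^2+\Bigl(1-\frac\beta2\Bigr)\sum_i x_i\partial_i+\beta\sum_{i<j}T_{ij}.
$$

Up to a multiple of the degree operator $\sum x_i\partial_i$, this is the operator used to define Jack polynomials in [FR, §2]. For $p\ge q$,

$$
T_{12}(x_1^px_2^q+x_1^qx_2^p)=-q(x_1^px_2^q+x_1^qx_2^p)+(p-q)\sum_{q<l<p}x_1^lx_2^{p+q-l}.
$$

Hence

$$
L_\beta m_\kappa=\varepsilon_\beta(\kappa)m_\kappa+\text{lower terms},\qquad
\varepsilon_\beta(\kappa)=\sum_i\kappa_i\bigl(\kappa_i-\beta(i-\tfrac12)\bigr),\tag{1}
$$

where "lower terms" means a combination of the $m_\eta$ with $\eta<\kappa$. Moreover

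$$
\eta<\kappa\ \Longrightarrow\ \varepsilon_\beta(\eta)<\varepsilon_\beta(\kappa).\tag{2}
$$

Indeed, the difference is $\sum_i(\kappa_i-\eta_i)w_i$, where $w_i=\kappa_i+\eta_i-\beta(i-\frac12)$ is strictly decreasing. Summation by parts shows that it is positive.

By (1) and (2), $L_\beta$ has a unique eigenfunction of the form $m_\kappa+$ lower terms. This is the **Jack polynomial** $P_\kappa^{(2/\beta)}$.

The **Schur polynomial** is

$$
s_\mu(z)=\frac{\det\bigl(z_p^{\mu_q+n-q}\bigr)_{p,q=1}^n}{\Delta(z)},\qquad \Delta(z)=\prod_{p<q}(z_p-z_q).\tag{3}
$$

We use the standard fact that $s_\mu=P_\mu^{(1)}$. That is, $s_\mu=m_\mu+$ lower terms [Ma, §I.6], and $L_2s_\mu=\varepsilon_2(\mu)s_\mu$. The latter follows by applying $\sum_p(z_p\partial_p)^2$ to $\Delta s_\mu$.

## 3. The dependence on $A$

Let $E_{ij}$ be the matrix units. Let $b$ run over the $\beta N^2$ matrices $uE_{ij}$, where $u$ is one of the first $\beta$ of the units $1,\mathbf i,\mathbf j,\mathbf k$. For a complex-valued polynomial $f$ in the real coordinates of $M_N(\mathbb F)$, define

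$$
Df(A)=\sum_b\partial_s\partial_t\,f\bigl((I+sb+tb^*)A\bigr)\Big|_{s=t=0}.
$$

Since $D$ is built from left multiplications, it commutes with the substitution $A\mapsto AX$.

Put

$$
\omega(\chi)=\varepsilon_2(\mu),\qquad 2\varepsilon_2(\mu)+2\varepsilon_2(\lambda),\qquad 2\varepsilon_2(\mu)
$$

for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ respectively. Formula (1) gives $\varepsilon_2(2\kappa)=4\varepsilon_1(\kappa)$ and $\varepsilon_2(\kappa^2)=2\varepsilon_4(\kappa)$. So in all three cases

$$
\omega(\chi_\kappa)=4\varepsilon_\beta(\kappa).\tag{4}
$$

**Lemma 3.**

*(a) Let $F(A)=g(AA^*)$, with $g$ a symmetric polynomial. At $A=\operatorname{diag}(a_1,\dots,a_N)$, with $a_i$ real and $x_i=a_i^2$, we have $DF(A)=4L_\beta g(x)$.*

*(b) $D\chi=\omega(\chi)\chi$.*

*Proof.* A symmetric polynomial is a polynomial in $\sigma=x_i+x_j$, $\pi=x_ix_j$ and the remaining variables. Since $T_{ij}\sigma=0$ and $T_{ij}\pi=-\pi$, in these variables

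$$
T_{ij}=-\pi\,\partial/\partial\pi.\tag{5}
$$

(a) Let $b=uE_{ij}$ with $i\ne j$. Only one $2\times2$ block of $A$ changes. After conjugation by the unitary matrix $\operatorname{diag}(u,1)$, this block is

$$
\begin{pmatrix}a_i&sa_j\\ ta_i&a_j\end{pmatrix}.\tag{6}
$$

Its squared singular values have sum $\sigma+t^2x_i+s^2x_j$ and product $(1-st)^2\pi$. By (5), this $b$ contributes $2T_{ij}g$. Each pair $\{i,j\}$ arises from $2\beta$ matrices $b$.

Now let $b=uE_{ii}$. Then $x_i$ is multiplied by $(1+s+t)^2$ if $u=1$, and by $1+(s-t)^2$ for each of the other $\beta-1$ units. The contributions are $(4x_i^2\partial_i^2+2x_i\partial_i)g$ and $-2x_i\partial_ig$ respectively. The total is $4L_\beta g$.

(b) For a holomorphic polynomial $f$ on $M_n(\mathbb C)$, with second derivative $f''$, put

$$
D_0f(Y)=\sum_{p,q=1}^n f''(Y)[E_{pq}Y,\,E_{qp}Y].
$$

By bilinearity, $(E_{pq})$ and $(E_{qp})$ may be replaced by any two bases of $M_n(\mathbb C)$ that are dual for the form $\operatorname{tr}(YZ)$. Conjugation preserves this form, so $D_0s_\mu$ is conjugation invariant.

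At $Y=\operatorname{diag}(z)$, a term with $p=q$ gives $z_p^2\partial_p^2s_\mu$. A term with $p\ne q$ produces a block of the form (6), whose eigenvalues have sum $z_p+z_q$ and product $(1-st)z_pz_q$. By (5) it gives $T_{pq}s_\mu$. Thus

$$
D_0s_\mu=L_2s_\mu=\varepsilon_2(\mu)s_\mu
$$

on diagonal matrices. As diagonalizable matrices are dense, this holds everywhere. It remains to compare $D$ with $D_0$.

- Over $\mathbb R$, $Ds_\mu=D_0s_\mu$ by definition.
- Over $\mathbb H$, the matrices $b$ form a complex basis of $M_n(\mathbb C)$ with dual basis $b^*/2$. So $Ds_\mu=2D_0s_\mu$.
- Over $\mathbb C$, expand $D(s_\mu\overline{s_\lambda})$ by the product rule. Passing from $(b,b^*)$ to $(\mathbf ib,-\mathbf ib^*)$ preserves the terms with both derivatives on one factor and negates the mixed terms. So $D\chi=2(D_0s_\mu)\overline{s_\lambda}+2s_\mu\overline{D_0s_\lambda}$. ∎

**Lemma 4.** *Let $X\in M_n(\mathbb C)$ and let $\eta$ be a partition. If the monomial $z^\eta$ occurs in $s_\mu(\operatorname{diag}(z)X)$, then $\eta\le\mu$.*

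*Proof.* Let $e_r$ be the elementary symmetric polynomials. Since $\prod_re_r^{\nu_r-\nu_{r+1}}=m_\nu+$ lower terms, $s_\mu$ is a linear combination of these products with $\nu\le\mu$.

Now $e_r(\operatorname{diag}(z)X)$ is the sum of the principal $r\times r$ minors, so its total degree in $z_1,\dots,z_k$ is at most $\min(r,k)$. The product indexed by $\nu$ therefore has degree at most

$$
\sum_r(\nu_r-\nu_{r+1})\min(r,k)=\nu_1+\dots+\nu_k\le\mu_1+\dots+\mu_k
$$

in these variables. Finally, $|\eta|=|\mu|$ by homogeneity. ∎

**Proposition 5.** *Let $X$ be as in Theorem 2, and put $F(A)=\mathbb E\,\chi(AX)$. If $\chi$ has no type, then $F=0$. If $\chi=\chi_\kappa$, then $F(A)$ is a constant multiple of $P_\kappa(AA^*)$.*

*Proof.* The function $\chi(AX)$ is a polynomial in the real coordinates of $A$. Its coefficients are integrable, being fixed linear combinations of finitely many of its values. So $F$ is a polynomial, and $D$ commutes with the expectation.

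For $U,V\in K$ we have $F(UAV)=\mathbb E\,\chi(AVXU)=F(A)$. In particular, on real diagonal matrices $F$ is symmetric in the entries and even in each. By the singular value decomposition, $F(A)=g(AA^*)$ for a symmetric polynomial $g$. Lemma 3(b) gives $DF=\omega(\chi)F$, and then Lemma 3(a) gives

$$
4L_\beta g=\omega(\chi)g.\tag{7}
$$

Suppose $g\ne0$. Let $\kappa$ be any partition that is maximal among those for which $m_\kappa$ occurs in $g$. Comparing coefficients of $m_\kappa$ in (7), and using (1) and (4), we get

$$
\omega(\chi)=4\varepsilon_\beta(\kappa)=\omega(\chi_\kappa).\tag{8}
$$

Take $A=\operatorname{diag}(a)$, with $a_i$ real if $\mathbb F=\mathbb R$ and complex otherwise. As an $n\times n$ matrix $A=\operatorname{diag}(z)$, where $z=a$ over $\mathbb R$ and $\mathbb C$, and $z=(a_1,\bar a_1,\dots,a_N,\bar a_N)$ over $\mathbb H$. Then $F(A)$ contains the monomial $\prod_i|a_i|^{2\kappa_i}$, which in the three cases is

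$$
z^{2\kappa},\qquad z^\kappa\bar z^\kappa,\qquad z^{\kappa^2}.
$$

Distinct monomials in complex variables and their conjugates are linearly independent. So Lemma 4 gives, respectively,

$$
2\kappa\le\mu,\qquad \kappa\le\mu\ \text{ and }\ \kappa\le\lambda,\qquad \kappa^2\le\mu.
$$

If any of these inequalities were strict, (2) would give $\omega(\chi_\kappa)<\omega(\chi)$, contradicting (8). Hence $\chi$ has type $\kappa$.

In particular the maximal partition $\kappa$ is unique, so $g$ is a multiple of $m_\kappa+$ lower terms. By (7) and the definition of Jack polynomials, $g$ is a multiple of $P_\kappa$. ∎

## 4. The constant: proof of Theorem 1

Let $X$ be Ginibre and put $c_\kappa=\mathbb E\,\chi_\kappa(X)$. We compute $c_\kappa$ by removing one box at a time.

Write $\nu\pm\square_q$ for $\nu$ with its $q$th entry changed by $\pm1$. Put $\partial f(Y)=\frac{d}{dt}f(Y+tI)|_{t=0}$. On symmetric polynomials of the eigenvalues this is $\sum_p\partial/\partial z_p$, which kills $\Delta$. Expanding the determinant in (3) therefore gives

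$$
(\operatorname{tr}Y)\,s_\nu=\sum_{q=1}^n s_{\nu+\square_q},\qquad
\partial s_\nu=\sum_{q=1}^n(\nu_q+n-q)\,s_{\nu-\square_q}.\tag{9}
$$

When $\nu$ is a partition, every term whose index is not a partition vanishes. Either its determinant has two equal columns, or its coefficient is zero.

A real centred Gaussian satisfies $\mathbb E[\xi\phi(\xi)]=\operatorname{Var}(\xi)\,\mathbb E[\phi'(\xi)]$ for polynomial $\phi$. Consequently a standard complex Gaussian satisfies $\mathbb E[\bar\xi\phi]=\mathbb E[\partial\phi/\partial\xi]$. Apply these identities to the diagonal entries of $X$ and sum. Over $\mathbb H$, use $\operatorname{tr}X=2\sum_i\operatorname{Re}X_{ii}$ and $\operatorname{Var}(\operatorname{Re}X_{ii})=\frac14$. With all Schur polynomials evaluated at $X$, we obtain

$$
\begin{aligned}
\mathbb E\bigl[(\operatorname{tr}X)\,s_\nu\bigr]&=\tfrac Nn\,\mathbb E\bigl[\partial s_\nu\bigr]&&(\mathbb F=\mathbb R,\mathbb H),\\
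\mathbb E\bigl[s_\kappa\,\overline{(\operatorname{tr}X)\,s_\nu}\bigr]&=\mathbb E\bigl[(\partial s_\kappa)\,\overline{s_\nu}\bigr]&&(\mathbb F=\mathbb C).
\end{aligned}\tag{10}
$$

Let $\kappa$ be nonempty, let $\kappa_i=j$ be its last nonzero part, and put $\kappa^-=\kappa-\square_i$. Expand both sides of (10) by (9). By Proposition 5, only terms that have a type survive.

**Real case.** Take $\nu=2\kappa-\square_i$. Its only odd part is $\nu_i=2j-1$, so only $q=i$ survives on either side:

$$c_\kappa=(2j-1+N-i)\,c_{\kappa^-}.$$

**Complex case.** Take $\nu=\kappa^-$. Again only $q=i$ survives:

$$c_\kappa=(j+N-i)\,c_{\kappa^-}.$$

**Quaternion case.** Take $\nu=\kappa^2-\square_{2i}$. Its only unequal pair is $(\nu_{2i-1},\nu_{2i})=(j,j-1)$. Only $q=2i$ survives on the left, and only $q=2i-1$ on the right:

$$c_\kappa=\tfrac12(j+2N-2i+1)\,c_{\kappa^-}.$$

In each case the factor is $N-i+1+\alpha(j-1)$. Since $c_\varnothing=1$, the number $c_\kappa$ is the product in Theorem 1. In particular it is positive.

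By Proposition 5, $\mathbb E\,\chi_\kappa(AX)=C\,P_\kappa(AA^*)$ for some constant $C$. Setting $A=I$ shows that $P_\kappa(1^N)\neq0$ and $C=c_\kappa/P_\kappa(1^N)$. The vanishing statement is part of Proposition 5. This proves Theorem 1. ∎

## 5. General bi-invariant laws: proof of Theorem 2

Proposition 5 gives the vanishing statement, and also

$$
\mathbb E\,\chi_\kappa(AX)=\Omega_\kappa(AA^*)\,\mathbb E\,\chi_\kappa(X).\tag{11}
$$

Let $U$ be Haar distributed on $K$. We claim that $\mathbb E\,\chi_\kappa(U)=1$.

We have $\overline{\operatorname{tr}U}=\operatorname{tr}U^{-1}$, and $\operatorname{tr}U$ is real over $\mathbb R$ and $\mathbb H$. So (10) holds trivially for $U$ if the operators $\frac Nn\partial$ and $\partial$ are replaced by multiplication by $\operatorname{tr}U^{-1}$. From (3),

$$
(\operatorname{tr}U^{-1})\,s_\nu=\sum_{q=1}^n s_{\nu-\square_q}.
$$

The only new kind of term has an index with last entry $-1$. Multiply such a term by $(\det U)^2=1$ over $\mathbb R$ and $\mathbb H$, or by $|\det U|^4=1$ over $\mathbb C$. This adds $2$ to every entry of each index, and yields a function $\chi$ with $\mu_n=1$. That function has no type: over $\mathbb R$ the part $\mu_n$ is odd, over $\mathbb C$ we have $\lambda_n\ge2$, and over $\mathbb H$ we have $\mu_{n-1}\ge2$. So the new term has mean zero.

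The three choices of $\nu$ in Section 4 now give $\mathbb E\,\chi_\kappa(U)=\mathbb E\,\chi_{\kappa^-}(U)$, which proves the claim. Applying (11) to $U$, we get

$$
\mathbb E\,\chi_\kappa(AU)=\Omega_\kappa(AA^*).\tag{12}
$$

Finally, take $U$ independent of $X$. By bi-invariance and (12),

$$
\mathbb E\,\chi_\kappa(X)=\mathbb E\,\chi_\kappa(XU)=\mathbb E\,\Omega_\kappa(XX^*).
$$

Substituting this in (11) proves Theorem 2. ∎

**Remark.** The inputs of the proof in [FR] are now corollaries. Equation (12), with the vanishing statement, is the first. Applying Theorem 2 to $X=UBV$, with $B$ fixed and $U,V$ independent and Haar, gives the product formula

$$
\mathbb E\,\Omega_\kappa(AUBB^*U^*A^*)=\Omega_\kappa(AA^*)\,\Omega_\kappa(BB^*).
$$

Comparing Theorems 1 and 2 gives $\mathbb E\,\Omega_\kappa(XX^*)=\alpha^{|\kappa|}[N/\alpha]_\kappa^{(\alpha)}$ for Ginibre $X$. This is the evaluation that [FR] takes from the Kadell–Kaneko integral.
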